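\documentclass[preprint,prd,noshowpacs,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Every position operator with a minimal length obeys a quadratic modified commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One modified commutator can be realized by operators with a minimal length and by operators without one. We determine exactly which position operators have a minimal length, with no assumption on their form. A densely defined symmetric operator $X$ has a minimal length $\ell>0$ if and only if some self-adjoint $P$ satisfies $[X,P]=i\hbar(1+\beta P^2)$, with $\beta>0$, as a quadratic form on the domain of $X$. Moreover, $\ell$ is the supremum of the possible values of $\hbar\sqrt\beta$. The quadratic growth is essential: for every positive commutator function that is bounded away from zero and grows more slowly, we construct a representation with unmodified momentum and no minimal length. We also give a position operator with a minimal length and no bounded conjugate wave number, so the usual cut-off criterion does not extend to general operators. For commuting coordinates in any dimension, a traced commutator inequality determines the minimal length up to an optimal factor $\sqrt2$.
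\end{abstract}

\maketitle

\section{Minimal length and commutators in quantum gravity}

Black hole thought experiments and high energy string scattering both suggest that distances cannot be resolved below some fixed scale \cite{maggiore,garay}. Reviews are given in \cite{hossenfelder,review}. This idea is usually modeled by the generalized uncertainty principle (GUP)
\begin{equation}\label{GUP}
\Delta X\,\Delta P\ge\frac{\hbar}{2}\left[1+\beta(\Delta P)^2+\beta\langle P\rangle^2\right],
\end{equation}
which implies $\Delta X\ge\hbar\sqrt\beta$. Kempf, Mangano and Mann (KMM) \cite{KMM} derived it from the commutator
\begin{equation}\label{KMM}
[X,P]=i\hbar(1+\beta P^2).
\end{equation}
We use capital letters for modified operators and $x,p$ for the standard ones.

Bishop, Lee and Singleton \cite{BLS} compared three pairs $X,P$ whose commutator is $i\hbar(1+\beta p^2)$, with the standard momentum on the right. Only the pair with $P=p$ had a minimal length. They concluded that the commutator does not decide the matter, and asked what constraints a minimal length places on the position operator. Later examples have a minimal length together with an unmodified commutator \cite{BCS}.

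The answer is known for operators of the form $X=i\hbar f(p)\partial_p$. For these, Mas{\l}owski, Nowicki and Tkachuk \cite{MNT} found the minimal length
\begin{equation}\label{MNT}
\ell=\pi\hbar\left(\int\frac{dp}{f(p)}\right)^{-1}.
\end{equation}
When the integral is finite, they change the momentum variable so that the algebra becomes \eqref{KMM}. This is the closest precedent for our main result. Optimal uncertainty relations for the same class were obtained in \cite{ACFMS}. Bosso, Petruzziello and Wagner argued that the minimal length does not depend on the representation \cite{BPW1} and is equivalent to a bound on the wave number conjugate to $X$ \cite{BPW2}. Their criterion, which remains in use \cite{LBC}, also treats $X$ as a derivative in momentum space. For general symmetric operators, Martin and Kempf \cite{MK} showed that a minimal length requires equal deficiency indices. When the indices are finite, they related it to the spectra of the self-adjoint extensions.

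Our main point is that the KMM argument has a converse which needs no ansatz for $X$ and no restriction on its deficiency indices. Whenever $X$ has a minimal length, one can construct from $X$ alone a self-adjoint $P$ obeying \eqref{KMM} (Theorem~\ref{main}). In this generality both the formula \eqref{MNT} and the bounded wave number criterion fail (Theorems~\ref{saw} and~\ref{nocut}). Theorem~\ref{multi} treats several coordinates.

\section{Uncertainty relationship for arbitrary modified operators}

Let $\mathcal H$ be a separable Hilbert space, with inner product antilinear in the first entry. A linear map $Y$ from a subspace of $\mathcal H$ into $\mathcal H$ is \emph{symmetric} if $\ip\psi{Y\psi}$ is always real. A \emph{position operator} is any symmetric $X$ on a dense domain $D$ of physical states. Its minimal length is
\begin{equation}\label{ell}
\ell(X)=\inf_\psi\Delta_\psi X
=\inf\{\|(X-a)\psi\| : a\in\R,\ \psi\in D,\ \|\psi\|=1\}.
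\end{equation}
This number is unchanged when $X$ is replaced by its closure.

Let $P$ be self-adjoint and $f>0$. We say that $[X,P]=i\hbar f(P)$ \emph{on $D$} if $D$ lies in the domains of $P$ and $f(P)^{1/2}$, and
\begin{equation}\label{form}
2\im\ip{X\psi}{P\psi}=\hbar\,\|f(P)^{1/2}\psi\|^2\qquad\text{for all }\psi\in D.
\end{equation}
This is the sense in which a commutator enters the Robertson inequality, and for $f=1+\beta p^2$ it gives \eqref{GUP} in every physical state. By polarization, \eqref{form} implies the operator identity on each vector for which $XP$, $PX$ and $f(P)$ are defined.

For the KMM relation put $\lambda=\hbar\sqrt\beta$ and $Y=\hbar\beta P$. Then \eqref{KMM} says that the defect
\begin{equation}\label{defect}
R_Y(\psi)=2\im\ip{X\psi}{Y\psi}-\|Y\psi\|^2-\lambda^2\|\psi\|^2
\end{equation}
vanishes on $D$. For any symmetric $Y$, write $G=Y-iX$. Expanding the square gives, for real $a$,
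\begin{equation}\label{square}
\|(X-a)\psi\|^2-\lambda^2\|\psi\|^2=\|(G+ia)\psi\|^2+R_Y(\psi).
\end{equation}
So $R_Y=0$ implies $\ell(X)\ge\lambda$, which is the KMM bound. We will also need the version of \eqref{square} for a smooth path $u(t)$ in a finite dimensional subspace on which $X$ and $Y$ are defined:
\begin{equation}\label{path}
\|\dot u-iXu\|^2-\lambda^2\|u\|^2
=\|\dot u+Gu\|^2+R_Y(u)-\frac{d}{dt}\ip u{Yu}.
\end{equation}
To check it, expand $\|(\dot u-iXu)+Yu\|^2$ and use $\frac d{dt}\ip u{Yu}=2\re\ip{\dot u}{Yu}$.

The converse problem is to solve the operator Riccati equation $R_Y=0$ for $Y$. For matrices this is classical, and is known in control theory \cite{willems} and as the factorization of positive matrix polynomials \cite{GLR}. For unbounded $X$, a weak limit of matrix solutions gives only $R_Y\ge0$ directly. The main work below is to prove that equality survives and that the limit is essentially self-adjoint.

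\section{Minimal lengths and commutators for general position and momentum operators}

\subsection{Arbitrary position and modified momentum}

\begin{theorem}\label{main}
Let $X$ be any position operator with domain $D$, and let $0<\hbar\sqrt\beta<\ell(X)$. Then there is a self-adjoint $P$ such that $[X,P]=i\hbar(1+\beta P^2)$ on $D$. It can be chosen bounded below and essentially self-adjoint on $D$. Consequently
\begin{equation}\label{formula}
\ell(X)=\sup\left\{\hbar\sqrt\beta:\ [X,P]=i\hbar(1+\beta P^2)\text{ on $D$ for some self-adjoint }P\right\},
\end{equation}
where $\beta>0$ and the supremum of the empty set is zero.
\end{theorem}

Equation \eqref{formula} follows from the first statement and \eqref{square}. We prove the first statement in four steps. Write $\lambda=\hbar\sqrt\beta$ and $\delta=\ell(X)^2-\lambda^2>0$. We assume that $X$ is closed, and return to the original domain at the end.

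\emph{Step 1: a solution on each finite dimensional subspace.}
Let $E\subset D$ be finite dimensional. Define Hermitian operators $A,M$ on $E$ by
\[
\ip\psi{A\psi}=\ip\psi{X\psi},\qquad \ip\psi{M\psi}=\|X\psi\|^2-\lambda^2\|\psi\|^2,
\]
and consider the differential equation
\begin{equation}\label{ode}
\ddot u=2iA\dot u+Mu .
\end{equation}
By \eqref{ell}, $a^2-2aA+M\ge\delta$ for real $a$, so there is no nonzero solution of the form $e^{iat}\psi$. The solution space, of dimension $2\dim E$, is therefore a direct sum $\mathcal S_+\oplus\mathcal S_-$, where solutions in $\mathcal S_\pm$ decay exponentially as $t\to\pm\infty$. Differentiation shows that
\begin{equation}\label{cons}
\|\dot u\|^2-\ip u{Mu}\qquad\text{and}\qquad \im\ip u{\dot u}-\ip u{Au}
\end{equation}
are conserved. Both therefore vanish on $\mathcal S_+$ and on $\mathcal S_-$. By the first, $u(0)=0$ forces $\dot u(0)=0$ on either space. Thus $u\mapsto u(0)$ is injective on each, and a dimension count shows that it maps each onto $E$.

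Define $G_E:E\to E$ by $\dot u(0)=-G_Eu(0)$ for $u\in\mathcal S_+$. Since $\mathcal S_+$ is invariant under shifts of $t$, its elements are the paths $e^{-tG_E}\psi$. The vanishing of the second quantity in \eqref{cons} says that $Y_E=G_E+iX:E\to\mathcal H$ is symmetric. The vanishing of the first says that
\begin{equation}\label{GE}
\|G_E\psi\|^2=\|X\psi\|^2-\lambda^2\|\psi\|^2\qquad(\psi\in E).
\end{equation}
By \eqref{square} this means $R_{Y_E}=0$ on $E$.

\emph{Step 2: a lower bound independent of $E$.}
Set $m_0=\lambda+10\lambda^3/\delta$. We claim that
\begin{equation}\label{semi}
\ip\psi{Y_E\psi}\ge-m_0\|\psi\|^2,\qquad \|e^{-tG_E}\|\le e^{m_0t}\quad(t\ge0).
\end{equation}
For $u=e^{-tG_E}\psi$ and $r=\|u\|$ we have $r\dot r=-\ip u{Y_Eu}$, so the first bound implies the second.

Let $-m$ be the minimum of $\ip\psi{Y_E\psi}$ over unit vectors of $E$, and take $\psi$ to be a minimizer. We may assume $m\ge\lambda$. Then $r(0)=1$, $\dot r(0)=m$ and $0<r(t)\le e^{mt}$ for $t\ge0$. Since $\dot u-iXu=-Y_Eu$, equation \eqref{path} gives
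\[
\frac d{dt}(r\dot r)=\|Y_Eu\|^2-\lambda^2r^2 .
\]
Also $|\dot r|\le\|Y_Eu\|$, so $\ddot r+\lambda^2r\ge0$. Variation of constants yields
\begin{equation}\label{sturm}
r(t)\ge\cos\lambda t+\frac m\lambda\sin\lambda t\qquad(0\le t\le\pi/\lambda).
\end{equation}

We compare this growth with an upper bound obtained by cutting off the path, a device used for semigroup estimates in \cite{HS}. Let $\chi=1-e^{-2mt}$. Put $v=\chi u$ for $t\ge0$ and $v=0$ for $t<0$. Then $v\in H^1(\R,E)$, and $\dot v+G_Ev=\dot\chi u$ for $t>0$. By \eqref{square}, $\|(G_E+ia)\phi\|^2\ge\delta\|\phi\|^2$ for all real $a$ and $\phi\in E$. Plancherel's theorem now gives
\[
\delta\int_0^\infty\chi^2r^2\,dt\le\int_0^\infty\dot\chi^2r^2\,dt
\le\int_0^\infty4m^2e^{-2mt}\,dt=2m .
\]
On the interval $\pi/4\le\lambda t\le\pi/2$ we have $\chi\ge1-e^{-\pi/2}>3/4$, and $r\ge m/(\sqrt2\lambda)$ by \eqref{sturm}. The integral on the left is thus at least $9\pi m^2/(128\lambda^3)>m^2/(5\lambda^3)$. Hence $m\le10\lambda^3/\delta$, which proves \eqref{semi}.

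\emph{Step 3: the limit has no defect.}
Choose finite dimensional spaces $E_1\subset E_2\subset\cdots$ whose union $D_0$ is dense in $D$ for the graph norm $\|\psi\|+\|X\psi\|$. Let $G_n,Y_n$ be the operators of Step 1. By \eqref{GE} and a diagonal argument, we may pass to a subsequence such that $G_n\psi$ converges weakly, for every $\psi\in D_0$, to a vector $G\psi$. The map $G$ is linear and obeys
\[
\|G\psi\|^2\le\|X\psi\|^2-\lambda^2\|\psi\|^2,
\]
so it extends by continuity to $D$. The operator $Y=G+iX$ is symmetric on $D$, with
\begin{equation}\label{Yprops}
Y\ge-m_0,\qquad \|Y\psi\|\le2\|X\psi\|,\qquad R_Y\ge0 .
\end{equation}
In particular $R_Y$ is continuous in the graph norm.

Fix $\psi\in D_0$, and for large $n$ let $u_n=e^{-tG_n}\psi$. Apply \eqref{path} to $u_n$, once with $Y$ and once with $Y_n$. The left sides agree. Subtracting and integrating gives
\begin{equation}\label{gap}
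\int_0^\infty\left(\|\dot u_n+Gu_n\|^2+R_Y(u_n)\right)dt
=\ip\psi{(Y_n-Y)\psi}=:\epsilon_n\longrightarrow0 .
\end{equation}
Both terms in the integrand are nonnegative. There are therefore times $t_n\in[0,\sqrt{\epsilon_n}+1/n]$ for which $\phi_n=u_n(t_n)$ satisfies $R_Y(\phi_n)\to0$.

We show that $\phi_n\to\psi$ in the graph norm. By \eqref{GE} and \eqref{semi}, $\|\dot u_n(t)\|\le e^{m_0t}\|X\psi\|$, so $\phi_n\to\psi$ in $\mathcal H$. The same two equations give
\[
\|X\phi_n\|^2=\|e^{-t_nG_n}G_n\psi\|^2+\lambda^2\|e^{-t_nG_n}\psi\|^2
\le e^{2m_0t_n}\|X\psi\|^2 .
\]
Since $X$ is symmetric and densely defined, the bounded sequence $X\phi_n$ converges weakly to $X\psi$. Since $\limsup\|X\phi_n\|\le\|X\psi\|$, it converges in norm. It follows that $R_Y(\psi)=\lim R_Y(\phi_n)=0$. By continuity, $R_Y=0$ on all of $D$.

\emph{Step 4: essential self-adjointness.}
We adapt the limiting argument of W\"ust's theorem \cite{wust}. Let $\mu=m_0+1$ and $T_s=Y+\mu-isX$ for $0<s\le1$. Using $R_Y=0$, we find
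\[
\|(Y-isX)\psi\|^2=(1-s)\|Y\psi\|^2+s^2\|X\psi\|^2-s\lambda^2\|\psi\|^2 .
\]
Together with $\re\ip\psi{T_s\psi}\ge\|\psi\|^2$, this gives
\begin{equation}\label{Ts}
\|\psi\|\le\|T_s\psi\|,\qquad s\|X\psi\|\le(1+\mu+\lambda)\|T_s\psi\| .
\end{equation}
Because $X$ is closed, each $T_s$ has closed range.

For $\psi\in D_0$, put $v_n=\int_0^\infty e^{-\mu t}u_n\,dt\in E_n$. Integration by parts gives
\[
T_1v_n-\psi=\int_0^\infty e^{-\mu t}(\dot u_n+Gu_n)\,dt,
\]
which tends to zero by \eqref{gap}. So $T_1$ has dense range and is onto. The method of continuity \cite{GT} states that along an affine family of bounded operators with a uniform lower bound, one member is onto if and only if all are. Applying it to $T_s:D\to\mathcal H$ on each interval $[s_0,1]$ shows that every $T_s$ is onto.

Given $g\in\mathcal H$, solve $T_s\psi_s=g$. By \eqref{Ts}, $\psi_s$ and $sX\psi_s$ stay bounded as $s\to0$. For $\phi\in D$ we have $\ip\phi{sX\psi_s}=s\ip{X\phi}{\psi_s}\to0$. Hence $(Y+\mu)\psi_s=g+isX\psi_s$ converges weakly to $g$. The range of the symmetric operator $Y+\mu\ge1$ is therefore dense, and $Y$ is essentially self-adjoint.

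By \eqref{Yprops}, every core of $X$ is a core of $\overline Y$. This covers the original domain when $X$ was not closed. The operator $P=\hbar\overline Y/\lambda^2$ has all the stated properties. \hfill$\square$

As a check, take $X=i\partial_k$ on $C_c^\infty(-b,b)$, for which $\ell=\pi/2b$. Multiplication by $Y=\lambda\cot\lambda(b-k)$ solves $Y'=\lambda^2+Y^2$, and it has no pole inside the interval exactly when $\lambda\le\ell$. At $\lambda=\ell$ it becomes $\lambda\tan\lambda k$, which is the KMM representation.

\subsection{Sawtooth position and unmodified momentum}

In the counterexamples of \cite{BLS} the momentum operator is modified. We now keep $P=p$ and show that the minimal length can still be lost, even when \eqref{MNT} is positive. In this subsection and the next we set $\hbar=1$.

\begin{theorem}\label{saw}
Let $f$ be continuous on $\R$, with $\inf f>0$.

(a) If $\liminf_{|p|\to\infty}f(p)/p^2>0$, then every pair with $[X,P]=if(P)$ on $D$ has $\ell(X)>0$.

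(b) Suppose that this lower limit is zero and that $f(p)\le C(1+p^2)$. Then there is a position operator $X$ in $L^2(\R)$ with $\ell(X)=0$, such that $[X,p]=if(p)$ holds as an operator identity on its domain $D$. Here $p=-i\partial_x$ and $pD\subset D$. If also $f(p)\ge c(1+|p|)$ for some $c>0$, then $D$ is a core for $p$.
\end{theorem}

Part (a) is the usual argument. We have $f\ge c(1+p^2)$ for some $c>0$, so for a unit vector \eqref{form} gives $2\Delta X\,\|P\psi\|\ge c(1+\|P\psi\|^2)$. Hence $\Delta X\ge c$.

For (b), divide the line into bounded cells whose end points form a locally finite set $J$. On each cell let $w(x)$ be $x$ minus the midpoint of the cell, so that $w$ is a sawtooth of slope one. With $F=f(p)^{1/2}$, define
\begin{equation}\label{sawX}
X=F\,w(x)\,F,\qquad D=F^{-1}\mathcal C,\qquad \mathcal C=C_c^\infty(\R\setminus J).
\end{equation}
The operator $F^{-1}$ is bounded with dense range, so $D$ is dense. Both $w$ and $p$ preserve $\mathcal C$, and $[w,p]=i$ there. It follows that $X$ is symmetric, that $pD\subset D$, that $XD$ lies in the domain of $p$, and that
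\[
[X,p]=F[w,p]F=if(p)\quad\text{on }D.
\]
For $\psi=F^{-1}\phi$, the ratio $\|X\psi\|/\|\psi\|$ equals $Q(\phi)=\|Fw\phi\|/\|F^{-1}\phi\|$. We will choose the cells so that $\inf Q=0$.

First fix $q\ne0$ and take equal cells of width $h=4\pi/|q|$, centered on $h\mathbb Z$. The function $e^{iqx}-1$ vanishes at all midpoints and all end points. Therefore
\[
\theta(x)=\frac{e^{iqx}-1}{w(x)}
\]
is Lipschitz, has period $h$, and vanishes on $J$. Its mean $\theta_0$ satisfies
\[
|\theta_0|=\frac2h\int_0^{h/2}\frac{\sin|q|x}{x}\,dx=\frac{|q|}{2\pi}\,\mathrm{Si}(2\pi),
\]
where $\mathrm{Si}(2\pi)=\int_0^{2\pi}t^{-1}\sin t\,dt>0$.

Take a real $\eta\in C_c^\infty(\R)$ of norm one, and put $\eta_L(x)=L^{-1/2}\eta(x/L)$ and $\phi_L=\theta\eta_L$. As $L\to\infty$, dominated convergence in momentum space gives $\|F\eta_L\|\to\sqrt{f(0)}$ and $\|Fe^{iqx}\eta_L\|\to\sqrt{f(q)}$. Averaging over the period gives $\ip{\eta_L}{\phi_L}\to\theta_0$. Now
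\[
w\phi_L=(e^{iqx}-1)\eta_L,\qquad
\|F^{-1}\phi_L\|\ge\frac{|\ip{\eta_L}{\phi_L}|}{\|F\eta_L\|},
\]
and so
\begin{equation}\label{Qbound}
\limsup_{L\to\infty}Q(\phi_L)\le\frac{2\pi\sqrt{f(0)}}{\mathrm{Si}(2\pi)}\;
\frac{\sqrt{f(q)}+\sqrt{f(0)}}{|q|}.
\end{equation}
By hypothesis, the right side tends to zero along some sequence $|q|\to\infty$.

Each $\phi_L$ is supported in finitely many cells and belongs to $H_0^1$ of each cell. It is thus an $H^1$ limit of functions $\phi\in\mathcal C$ supported in the same cells, and $w\phi\to w\phi_L$ in $H^1$ as well. Since $f\le C(1+p^2)$, we get $Q(\phi)\to Q(\phi_L)$. For every $n$ we have therefore found a finite block of equal cells supporting a function $\phi\in\mathcal C$ with $Q(\phi)<1/n$.

Add cells so that each block has length at least one. Place the blocks side by side on $x>0$, and use unit cells on $x<0$. Since $F$ commutes with translations, moving a block together with its function does not change $Q$. The resulting operator \eqref{sawX} has $\ell(X)=0$.

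It remains to prove the core property. If $f\ge c(1+|p|)$, then $F^{-1}$ maps $H^{1/2}(\R)$ continuously into the domain of $p$ with its graph norm. The image contains all band-limited functions, which form a core. So it suffices to show that $\mathcal C$ is dense in $H^{1/2}(\R)$. An element of $H^{-1/2}$ that annihilates $\mathcal C$ is supported on $J$. After multiplication by a cutoff around one point of $J$, its Fourier transform is a polynomial times a phase. Such a function is square integrable against $dp/(1+|p|)$ only if it is zero. \hfill$\square$

For example, let $f=(1+\beta p^2)^\alpha$ with $\frac12<\alpha<1$. The standard operator $FxF$, which is unitarily equivalent to $if(p)\partial_p$, has minimal length $\sqrt{\pi\beta}\,\Gamma(\alpha)/\Gamma(\alpha-\frac12)$ \cite{MNT,BPW2}. The operator $FwF$ has the same Hilbert space, the same momentum and the same commutator, but it has no minimal length. This does not contradict the derivation of \eqref{MNT}, which uses the chain rule for general functions of $p$. Such functions need not preserve the domain in \eqref{sawX}.

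\subsection{Lattice position and unbounded wave number}

One might expect to pass from Theorem~\ref{main} to a bounded wave number by setting $K=\lambda^{-1}\arctan(Y/\lambda)$. The next example shows that in general no bounded wave number exists.

\begin{theorem}\label{nocut}
Let $e_1,e_2,\dots$ be an orthonormal basis. Let $X$ be the restriction of $e_n\mapsto ne_n$ to the space $D$ of finite sums $\psi=\sum\psi_ne_n$ with $\sum\psi_n/\sqrt n=0$. Then $X$ is a position operator with $\ell(X)\ge1/5$, and no bounded self-adjoint $K$ satisfies $[X,K]=i$ on $D$.
\end{theorem}

The domain is dense because $\sum1/n$ diverges. Given $a\in\R$, let $n$ be a positive integer nearest to $a$. Then $|m-n|\le2|m-a|$ for all $m\ge1$, so
\[
\sigma^2:=\sum_m(m-n)^2|\psi_m|^2\le4\|(X-a)\psi\|^2 .
\]
Clearly $\sum_{m\ne n}|\psi_m|^2\le\sigma^2$. The constraint and the Cauchy--Schwarz inequality give
\[
|\psi_n|^2\le\sigma^2\sum_{m\ne n}\frac{n}{m(m-n)^2}\le\left(\frac{\pi^2}3+1\right)\sigma^2 .
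\]
Here the terms with $m>n$ sum to at most $\pi^2/6$. A term with $m<n$ equals $(n-m)^{-2}+[m(n-m)]^{-1}$, and $m(n-m)\ge n-1$, so these terms sum to at most $\pi^2/6+1$. Altogether,
\[
\|\psi\|^2\le4\left(2+\frac{\pi^2}3\right)\|(X-a)\psi\|^2\le25\|(X-a)\psi\|^2 .
\]

Suppose that a bounded $K$ exists. Inserting $\psi=\sqrt n\,e_n-e_1\in D$ into $2\im\ip{X\psi}{K\psi}=\|\psi\|^2$ gives
\[
-2\sqrt n\,(n-1)\im\ip{e_n}{Ke_1}=n+1\qquad(n\ge2).
\]
Then $|\ip{e_n}{Ke_1}|^2\ge1/(4n)$, so $Ke_1$ has infinite norm, a contradiction. \hfill$\square$

By Theorem~\ref{main}, this operator nevertheless satisfies the KMM relation for every $0<\beta<1/25$.

\subsection{Commuting positions in several dimensions}

Let $X_1,\dots,X_d$ be self-adjoint with commuting spectral measures. Let the physical states form any nonzero subspace $D$ of their common domain. We do not require $D$ to be dense, so band-limited models are included. Define the minimal length $\ell_d$ by $\ell_d^2=\inf_\psi\sum_j(\Delta_\psi X_j)^2$, over unit vectors of $D$.

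Let $\Lambda$ be the supremum of the numbers $\lambda\ge0$ for which there are symmetric maps $Y_j:D\to\mathcal H$ with
\begin{equation}\label{trace}
\sum_j\left(2\im\ip{X_j\psi}{Y_j\psi}-\|Y_j\psi\|^2\right)\ge\lambda^2\|\psi\|^2\qquad(\psi\in D).
\end{equation}
With $\lambda=d\hbar\sqrt\beta$ and $Y_j=d\hbar\beta P_j$, this reads $-i\sum_j[X_j,P_j]\ge d\hbar(1+\beta\mathbf P^2)$. It is the trace of the $d$-dimensional KMM relation, relaxed to an inequality.

\begin{theorem}\label{multi}
One has $\Lambda\le\ell_d\le\sqrt2\,\Lambda$. Both constants are optimal for every $d\ge2$.
\end{theorem}

Completing the square in each coordinate, as in \eqref{square}, gives $\Lambda\le\ell_d$. For the other bound we first find a formula for $\Lambda$.

Let $E\subset D$ be finite dimensional, and let $E'=E+\sum_jX_jE$. Every symmetric map $E\to E'$ extends to a Hermitian operator on $E'$. Let $A_j$ be such an extension of $X_j|_E$. For a density matrix $\rho$ with range in $E$, and Hermitian $Y_j$ on $E'$, put
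\[
\Phi(\rho,Y)=\sum_j\operatorname{tr}\rho\left(-i[A_j,Y_j]-Y_j^2\right).
\]
For a pure state this is the left side of \eqref{trace}. In an eigenbasis of $\rho$, the maximum over $Y$ is attained at $(Y_j)_{kl}=-i(A_j)_{kl}(\rho_k-\rho_l)/(\rho_k+\rho_l)$, and it equals
\begin{equation}\label{fisher}
I(\rho)=\frac12\sum_{j,k,l}\frac{(\rho_k-\rho_l)^2}{\rho_k+\rho_l}\,|(A_j)_{kl}|^2 .
\end{equation}
Terms with $\rho_k+\rho_l=0$ are set to zero. This is one quarter of the summed quantum Fisher information \cite{BC}. We claim that
\begin{equation}\label{dual}
\Lambda^2=\inf_\rho I(\rho),
\end{equation}
the infimum being over finite rank density matrices with range in $D$.

Projecting $Y_j\psi$ onto $E'$ can only increase the left side of \eqref{trace} for $\psi\in E$, so $\Lambda^2\le I(\rho)$. Conversely, suppose $\lambda^2<\inf I$. The function $\Phi$ is continuous, concave in $Y$ and linear in $\rho$, and $\rho$ ranges over a compact convex set. The minimax theorem \cite{sion} gives $\sup_Y\min_\rho\Phi=\min_\rho\sup_Y\Phi>\lambda^2$. Hence \eqref{trace} has a solution on each $E$, and any solution obeys
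\[
\sum_j\|(Y_j-iX_j)\psi\|^2\le\sum_j\|X_j\psi\|^2-\lambda^2\|\psi\|^2 .
\]
This inequality is equivalent to \eqref{trace} and survives weak limits. The construction at the start of Step 3 then gives a solution on $D$, which proves \eqref{dual}.

Next we use the elementary bounds
\begin{equation}\label{luo}
(\sqrt s-\sqrt t)^2\le\frac{(s-t)^2}{s+t}\le2(\sqrt s-\sqrt t)^2,
\end{equation}
which underlie the known comparison of Fisher and skew information \cite{luo}. Identify Hilbert--Schmidt operators with vectors of $\mathcal H\otimes\overline{\mathcal H}$, so that $\sqrt\rho$ becomes a unit vector $\Psi\in E\otimes\overline E$. Then
\[
2I(\rho)\ge\sum_j\|[A_j,\sqrt\rho\,]\|_{\rm HS}^2
=\sum_j\|(X_j\otimes1-1\otimes\overline X_j)\Psi\|^2 .
\]
Here bars denote the conjugate space and the conjugate operators. By the joint spectral theorem, we may represent all the $\overline X_j$ as multiplication by real functions $a_j(\omega)$ on one space $L^2(\Omega,\nu)$. The vector $\Psi$ becomes an $E$-valued function, and the last sum is
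\[
\int\sum_j\|(X_j-a_j(\omega))\Psi(\omega)\|^2\,d\nu(\omega)\ge\ell_d^2 .
\]
With \eqref{dual}, this proves $2\Lambda^2\ge\ell_d^2$.

For optimality of the first bound, take $X_j=i\partial_{k_j}$ in $L^2(\R^d)$ and $D=C_c^\infty\big((-\pi/2,\pi/2)^d\big)$. Then $\ell_d^2=d$, and $Y_j=\tan k_j$ satisfies \eqref{trace} with $\lambda^2=d$.

For the second, let $X_1+iX_2$ be multiplication by $z$ in $L^2(\mathbb C)$, and let any further coordinates be zero. Let $D$ be spanned by the lowest Landau level states $e_n=z^ne^{-|z|^2/2}/\sqrt{\pi n!}$, $n\ge0$. Then
\[
ze_n=\sqrt{n+1}\,e_{n+1},\qquad \bar ze_n=\sqrt n\,e_{n-1}+g_n,
\]
where the $g_n$ are orthonormal and orthogonal to $D$. Thus $\|(\bar z-\bar a)\psi\|\ge\|\psi\|$ for all $a\in\mathbb C$, with equality at $\psi=e_0$, $a=0$. So $\ell_d=1$.

Now give $e_n$ the weight $\rho_n=(N-n)^2/Z$ for $0\le n\le N$, where $Z=N(N+1)(2N+1)/6$. Equations \eqref{fisher} and \eqref{luo} give
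\[
I(\rho)=\frac12+\frac12\sum_{n=0}^{N-1}(n+1)\frac{(\rho_n-\rho_{n+1})^2}{\rho_n+\rho_{n+1}}
\le\frac12+\frac3{2N+1}.
\]
Letting $N\to\infty$ shows that $\Lambda^2=1/2$. \hfill$\square$

Commutativity cannot be dropped. For the three Pauli matrices, $\ell_3^2=2$, while summing \eqref{trace} over a basis forces $\Lambda=0$.

\section{Summary and conclusions}

We have answered the question of \cite{BLS} about which position operators have a minimal length. In one dimension they are exactly the operators that satisfy the KMM commutator with some self-adjoint $P$, and \eqref{formula} gives the value of the length. So every minimal length model in one dimension obeys the GUP \eqref{GUP} for a suitable $P$. Earlier derivations of this fact applied to first order differential operators in momentum space \cite{MNT}.

We have also strengthened the negative result of \cite{BLS}. Fixing the momentum operator as well as the commutator is still not enough to guarantee a minimal length. Among continuous functions with $0<c\le f\le C(1+p^2)$, the relation $[X,P]=i\hbar f(P)$ forces one in all representations if and only if $f$ also has a positive quadratic lower bound. A bounded wave number is sufficient for a minimal length, but Theorem~\ref{nocut} shows that it is not necessary.

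These results are kinematical. The operator $P$ of Theorem~\ref{main} need not be unique or odd under parity, and we do not claim that it is the momentum which appears in a given Hamiltonian. The commutator holds in the sense \eqref{form}, on a domain that need not be invariant under $X$ or $P$. We make no claim that the supremum in \eqref{formula} is attained. In several dimensions we have proved only the traced inequality, with symmetric momenta that need not commute. It remains to determine which commuting coordinates admit commuting momenta with this property.

\end{document}
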